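\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\dg}{\leq_{\deg}}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On orbit closures in module varieties over string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
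For every string algebra, and hence for every special biserial algebra, we
determine which modules lie in the orbit closure of a given module. There is
no restriction on multiplicities, band parameters or Jordan blocks. The
criterion consists of a combinatorial condition on strings and bands, monomial
equations in the band parameters, and finitely many Hom inequalities. It
places the degeneration problem in NP, and we show that this problem is
NP-complete for a gentle algebra with three vertices.

\section{Introduction}

Let $k$ be an algebraically closed field and $\A$ a finite dimensional
$k$-algebra. The $\A$-module structures on $k^d$ form an affine variety
$\md(\A,d)$, in which the isomorphism class of a module $M$ is a
$\GL_d(k)$-orbit $\Orb_M$. We write $M\dg N$ if $N\in\ov{\Orb_M}$, and
$[X,Y]$ for $\dim_k\Hom_\A(X,Y)$. If $M\dg N$, then $[X,M]\le[X,N]$ and
$[M,X]\le[N,X]$ for all $X$. The converse holds for tame quivers
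\cite{Bongartz} and for representation-finite algebras \cite{Zwara1}, but it
fails for $k[x,y]/(x^2,y^2)$ by an example of Carlson (see \cite{Riedtmann}).
In general $M\dg N$ is equivalent to the existence of an exact sequence
$0\to Z\to Z\oplus M\to N\to0$ \cite{Riedtmann,Zwara2}, which does not tell us
for which pairs such a $Z$ exists.

For string algebras, earlier work concerns the closures of families in which
the band parameters vary freely. Irreducible components are described in
\cite{Schroer} for Gelfand--Ponomarev algebras and in \cite{GLS} for gentle
algebras. Rutscho \cite{Rutscho} describes the regular components when the
relations have length two, using degenerations that cut and reconnect bands.
For gentle algebras, Marquardt \cite{Marquardt} gives sufficient conditions
and necessary conditions for one family to lie in the closure of another. We
solve the finer problem of describing the closure of a single orbit, for all
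modules over all string algebras.

Let $Q$ be a quiver with source and target maps $s,t$, and $I\subseteq kQ$ an
admissible ideal. The algebra $kQ/I$ is special biserial if at most two arrows
start and at most two arrows end at each vertex, and if for each arrow
$\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at
most one arrow $\gamma$ with $\gamma\alpha\notin I$. It is a string algebra if
moreover $I$ is generated by paths. Replacing $I$ by the ideal generated by
the paths in $I$, we see that a special biserial algebra is a quotient of a
string algebra. Orbit closures are the same over both algebras. So let
$\A=kQ/I$ be a string algebra.

As in \cite{ButlerRingel}, we choose injective maps
$\hat s,\hat t:Q_1\to Q_0\times\{+,-\}$ lifting $s,t$ such that
$\hat s(\alpha)=\hat t(\beta)$ implies $\alpha\beta\in I$. A \emph{diagram}
consists of the following:
\begin{itemize}
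\item a finite set of \emph{nodes}, each lying over a vertex of $Q$. A node
$v$ over $u$ has two \emph{ports} $v^+$ and $v^-$, of \emph{types} $(u,+)$ and
$(u,-)$.
\item a set of \emph{edges}. For some arrow $\alpha$, an edge leads from a
port of type $\hat s(\alpha)$, its \emph{tail}, to another port of type
$\hat t(\alpha)$, its \emph{head}. Each port lies on at most one edge, and it
is \emph{free} if it lies on none.
\end{itemize}
The components of a diagram are lines and cycles. A cycle is \emph{primitive}
if its cyclic sequence of arrows and inverse arrows is not a proper power.
Labelling the edges by elements of $k^*$ gives a representation of $Q$ with
the nodes as a basis. The \emph{holonomy} of an oriented cycle is the product
of its labels, those of the edges traversed backwards being inverted. More
generally, we may put $k^n$ at each node of an oriented cycle $b$ and
invertible matrices on its edges. If the holonomy is $\phi\in\GL_n(k)$, we
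obtain the representation $M(b,\phi)$. Strings and bands are the lines and
primitive cycles that satisfy the relations. By \cite{ButlerRingel} the
indecomposable $\A$-modules are the string modules and the modules
$M(b,J_n(\lambda))$, where $b$ is a band and $J_n(\lambda)$ an invertible
Jordan block. For fixed $b$ and $\lambda$, the latter form a homogeneous tube
of the Auslander--Reiten quiver. We fix an orientation and an edge of each
band.

The diagram $D(M)$ of a module $M$ has a line for each string summand, and $n$
copies of $b$ with holonomy $\lambda$ for each summand $M(b,J_n(\lambda))$.
Its labels are $1$, except on the fixed edges. It defines a module $M^\circ$
with $M\dg M^\circ$. We record the Jordan blocks by dividing the components of
$D(M)$ into \emph{packets}. Each line is a packet by itself. The copies of $b$
with holonomy $\lambda$ are divided into packets whose $j$-th has as many
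members as $M$ has summands $M(b,J_n(\lambda))$ with $n\ge j$.

Order the three possible states of a port by
\[
\text{head}<\text{free}<\text{tail},
\]
and let $w_1(p)$ be the state of $p$. If an edge joins $p$ to $v^\pm$, set
$w_{j+1}(p)=w_j(v^\mp)$. If $p$ is free, let all $w_j(p)$ be ``free''. The
\emph{word} of a node $v$ is
\[
w_1(v^+),\ w_1(v^-),\ w_2(v^+),\ w_2(v^-),\ \ldots
\]
Assume that all cycles are primitive, and number the components. We order the
ports of each type lexicographically by the words of their nodes, and break
ties by the numbering. An order $<$ obtained in this way is \emph{adapted}.
For $D(M)$ we fix a numbering in which the members of each packet are
consecutive and larger packets come first. A \emph{bundle} of $D(M)$ is the
set of all ports in one packet that have a given type and a given node word.
It contains one port from each member of the packet.

A \emph{height function} is a real function $h$ on the ports. A bundle is
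\emph{tight} for $h$ if $0<h(p)-h(q)<1$ for all $p<q$ in the bundle. A
\emph{weighted diagram} has an integer on each edge. An edge of weight $m$
with tail $q$ and head $p$ has
\[
\text{\emph{length} }\ m+h(p)-h(q)\qquad\text{and}\qquad
\text{\emph{excess} }\ m+\lfloor h(p)\rfloor-\lfloor h(q)\rfloor .
\]
For ports $p,q$ of the same type we write $q\lhd p$ if one of the following
holds:
\begin{itemize}
\item the state of $q$ is smaller than the state of $p$;
\item both are heads, and the edge at $q$ is shorter than the edge at $p$;
\item both are tails, and the edge at $q$ is longer than the edge at $p$.
\end{itemize}
If $h(q)-h(p)\in\Z$, the \emph{switch} at $p,q$ moves an edge end at $p$ to
$q$ and an edge end at $q$ to $p$, and adjusts the weights so that no length
changes.

A \emph{run} from $M$ to $N$ consists of height functions
$h_0,\ldots,h_{r+1}$ and weighted diagrams $D_0,\ldots,D_r$, where $D_0$ is
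$D(M)$ with all weights zero, subject to the following conditions.
\begin{itemize}
\item[(R1)] There is a total order $\prec$ on the set of all ports such that
$h_i(q)-h_i(p)$ is weakly increasing in $i$ whenever $p\prec q$. If $p<q$ lie
in different bundles, then $p\prec q$.
\item[(R2)] For $1\le i\le r$ there are ports $p_i,q_i$ of the same type such
that $h(q_i)-h(p_i)$ is an integer for $h=h_i$, strictly smaller for
$h=h_{i-1}$ and strictly larger for $h=h_{i+1}$. With respect to $h_i$, we
have $q_i\lhd p_i$ in $D_{i-1}$, and the switch at $p_i,q_i$ turns $D_{i-1}$
into $D_i$.
\item[(R3)] Every bundle is tight for $h_0$, and every packet contains a
bundle that is tight for $h_{r+1}$.
\item[(R4)] The function $\lfloor h_{r+1}\rfloor$ agrees on the two ports of
each node, and no edge of $D_r$ has negative excess for $h_{r+1}$. Deleting
the edges of positive excess leaves a diagram $D_\infty$ isomorphic to $D(N)$.
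The fractional part of $h_{r+1}$ is strictly decreasing along some adapted
order of $D_\infty$.
\end{itemize}
The isomorphism $D_\infty\cong D(N)$ is part of the data. Labels play no role
in these conditions. In the proofs, the heights will measure the rescaling of
basis vectors along a degenerating curve.

Call two ports linked if they belong to the same node, to the same edge of
$D_0$, or to the same pair $\{p_i,q_i\}$. The classes of the equivalence
relation so generated are the \emph{sheets} of the run. A sheet is
\emph{closed} if none of its ports is free in $D_\infty$. An
\emph{orientation} of a closed sheet is a function $f$ on it with values
$\pm1$ that is opposite on the two ports of a node, opposite on the two ends
of an edge of $D_0$, and equal on $p_i$ and $q_i$. Traversing edges from
$f=-1$ to $f=1$ orients all cycles of $D(M)$ and of $D(N)$ in the sheet. Let
$\lambda_1,\ldots,\lambda_m$ and $\mu_1,\ldots,\mu_n$ be their respective
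holonomies. The run is \emph{balanced} if
\begin{equation}\label{balance}
(-\lambda_1)\cdots(-\lambda_m)=(-\mu_1)\cdots(-\mu_n)
\end{equation}
for every oriented closed sheet. The simplest instance of this equation
appears in the extensions of bands in \cite[Section 5]{Rutscho}. A run of this
kind is written out in section \ref{complexity}.

\begin{prop}\label{suff}
If there is a balanced run from $M$ to $N$, then $M\dg N^\circ$.
\end{prop}

\begin{prop}\label{nec}
If $M\dg N^\circ$ and $\dim_kM=d$, then there is a balanced run from $M$ to
$N$ with $r\le3d^3$.
\end{prop}

The passage from $N^\circ$ to $N$ rests on a statement about arbitrary
algebras. If $B_1,B_2,\ldots$ are the modules of a homogeneous tube, numbered
from its mouth, and $\pi$ is a partition, we set $B_\pi=\bigoplus_iB_{\pi_i}$.

\begin{prop}\label{tube}
Consider a homogeneous tube of any finite dimensional $k$-algebra, a module
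$N_0$ without summands in the tube, and partitions $\pi,\sigma$ of $n$. Assume
that $M\dg N_0\oplus B_\pi$. Then $M\dg N_0\oplus B_\sigma$ if and only if
$[B_j,M]\le[B_j,N_0\oplus B_\sigma]$ for $1\le j\le n$.
\end{prop}

Together these give the main result.

\begin{mainthm}
Let $\A$ be a string algebra and $M,N\in\md(\A,d)$. Then $M\dg N$ if and only
if both of the following hold:
\begin{itemize}
\item[a)] There is a balanced run from $M$ to $N$ with at most $3d^3$
switches.
\item[b)] $[X,M]\le[X,N]$ for all $X=M(b,J_j(\mu))$ such that $j\le d$ and
$M(b,\mu)$ is a summand of $N^\circ$.
\end{itemize}
\end{mainthm}

By \cite{Krause} the numbers in b) depend only on the strings, the bands, the
sizes of the Jordan blocks and the equalities between parameters. The same is
true of the packets. So the theorem tells us exactly how the parameters enter.

\begin{cor}\label{param}
Let
\[
M=S\oplus\bigoplus_iM(b_i,J_{m_i}(\lambda_i)),\qquad
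N=S'\oplus\bigoplus_jM(c_j,J_{n_j}(\mu_j)),
\]
where $S$ and $S'$ are sums of string modules, and fix everything but the
parameters $\lambda_i,\mu_j$. Whether $M\dg N$ depends only on which of the
finitely many equations
\[
\prod_i(-\lambda_i)^{x_i}=\prod_j(-\mu_j)^{y_j}
\qquad(x_i,y_j\in\Z,\ |x_i|\le m_i,\ |y_j|\le n_j)
\]
hold, and not otherwise on the parameters or on the field $k$.
\end{cor}

Condition a) calls for a search. The next result shows that, unless
$\mathrm P=\mathrm{NP}$, no test running in polynomial time can replace it.
Here a module is given by the list of its indecomposable summands, with
rational parameters in binary and block sizes in unary notation.

\begin{cor}\label{np}
Let $k$ have characteristic zero. For every string algebra, deciding whether
$M\dg N$ is a problem in $\mathrm{NP}$. There is a gentle algebra with three
vertices for which it is $\mathrm{NP}$-complete.
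\end{cor}

Several of our tools come from elsewhere. Module varieties of string algebras
are embedded into varieties of complexes in \cite{CCKW}, and diagrams are a
form of the oriented link patterns of \cite{BoosReineke}. Lemma \ref{absorb}
follows B\'edard's refinement of parabolic subgroups \cite{Bedard}. The
strategy of studying a diagonal action of $G$ through a Borel subgroup of
$G\times G$ is that of He \cite{He}. Runs are modelled on the positively
folded galleries of \cite{GL,PRS} and on their version for chimneys in
\cite{MST}.

In section \ref{diagrams} we let a group act on the two ports of a node
independently. Section \ref{switches} realizes switches by matrices over a
field of Laurent series, and section \ref{proofs} contains the proofs of
Propositions \ref{suff} and \ref{nec}. Proposition \ref{tube} and the theorem
are proved in section \ref{tubes}, and Corollary \ref{np} in section
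\ref{complexity}.

\section{Diagrams}\label{diagrams}

Fix a set of nodes. All matrices in this and the next two sections have rows
and columns indexed by the ports, and $E_{pq}$ denotes a matrix unit. Let
$\mathcal X$ be the variety of matrices $X$ with $X^2=0$ such that $X_{pq}=0$
unless $p$ and $q$ have types $\hat t(\alpha)$ and $\hat s(\alpha)$ for some
arrow $\alpha$. Its points are the representations of $Q$, with the nodes as a
basis, in which $\alpha\beta$ vanishes whenever
$\hat s(\alpha)=\hat t(\beta)$. The $\A$-modules form a closed subset of
$\mathcal X$. A labelled diagram is a point of $\mathcal X$, the label of an
edge from $q$ to $p$ being the entry at $(p,q)$.

Let $\hat G$ be the group of invertible matrices $g$ with $g_{pq}=0$ unless
$p$ and $q$ have the same type. It acts on $\mathcal X$ by
$g\star X=gXg^{-1}$. The subgroup $G$ defined by $g_{v^+w^+}=g_{v^-w^-}$ is
the usual base change group. For $\A$-modules in $\mathcal X$, the relation
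$M\dg N$ means that $N$ lies in the closure of $G\star M$, which we also
denote by $\ov{\Orb_M}$.

Let $D$ be a labelled diagram whose cycles are primitive. We call two ports
\emph{parallel} if they have the same type and their nodes have the same word.
As $\hat s$ and $\hat t$ are injective, the vertex and the word of a node
determine the arrows met on walking away from it in either direction. No line,
finite or infinite, admits a reflection, since a reflection would exchange the
ports of a node or the ends of an edge. Hence distinct parallel ports occupy
the same position in different components of the same shape. In particular, an
adapted order is total on each type. Moreover, if an edge joins $p$ to $p'$,
then the edges match the parallel class of $p$ bijectively with that of $p'$.

Order the parallel classes of each type by their words. Let
$\hat L_0\subseteq\hat G$ be the block diagonal group and $\hat U_0$ the block
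upper unitriangular group for this decomposition. Let $F$ be a field
containing $k$.

\begin{lem}\label{absorb}
For $u\in\hat U_0(F)$ and $l\in\hat L_0(F)$, the points $ul\star D$ and
$l\star D$ are conjugate under $G(F)$.
\end{lem}

\begin{proof}
We omit $F$ from the notation and put $X=l\star D$. The matrix $X$ has an
invertible block for each class of parallel edges, and is zero elsewhere. Let
$\hat U^n$ consist of those $u\in\hat U_0$ for which $u_{pq}=0$ whenever
$p\ne q$ and the words of their nodes agree in the first $n$ letters. These
are unipotent radicals of parabolic subgroups containing $\hat U_0$, so they
are normal in $\hat U_0$. We have $\hat U^0=1$, and $\hat U^n=\hat U_0$ for
large $n$. It suffices to prove that
\[
\hat U^n\subseteq G\,\hat U^{n-1}S,
\]
where $S$ is the stabilizer of $X$ in $\hat U^n$.

Suppose that the $n$-th letter of the word of a node $v$ is $w_j(v^+)$; the
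other case is the same with the signs exchanged. After multiplication on the
left by an element of $G\cap\hat U^n$, an element of $\hat U^n$ acts trivially
on all ports $v^-$. It is then a product of matrices $1+C\in\hat U^n$, where
$C$ has a single non-zero block, from the class of a port $q=w^+$ to the class
of a port $p=v^+$. As $\hat U^{n-1}S$ is a group, we need only show that it
contains each such $1+C$. We may assume that the words of $v$ and $w$ first
differ in the $n$-th letter, so that $w_j(p)<w_j(q)$.

If $j=1$, then $p$ is not a tail and $q$ is not a head. Thus $XC=0=CX$ and
$1+C\in S$.

If $j>1$, then $p$ and $q$ are both tails or both heads. Let $p',q'$ be the
other ends of their edges, and $a,b$ the corresponding blocks of $X$. Define a
block $C'$ from the class of $q'$ to the class of $p'$ by $C'=aCb^{-1}$ for
tails and $C'=a^{-1}Cb$ for heads. Then $(1+C)(1+C')=1+C+C'$ commutes with
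$X$. We have $w_i(p')=w_i(q')$ for $i\le j$. The other ports at the nodes of
$p'$ and $q'$ first differ in $w_{j-1}$, where they have the letters
$w_j(p)<w_j(q)$. Hence $1+C'\in\hat U^{n-1}$, and $1+C\in\hat U^{n-1}S$.
\end{proof}

For $D=D(M)$, let $\hat L$ and $\hat U$ be the block diagonal and the block
upper unitriangular group for the finer decomposition into bundles, ordered by
$<$, and put $\hat P=\hat L\hat U$. The numbering of the components identifies
the block of $\hat L$ at each bundle of a packet with $n$ members with
$\GL_n$. For $l\in\hat L(F)$, the point $l\star D(M)$ has a holonomy matrix on
each packet of cycles. For $l=1$ these matrices are scalar.

\begin{lem}\label{closure}
\begin{itemize}
\item[]
\item[a)] Some point of $\hat U(k)\star D(M)$ is isomorphic to $M$.
\item[b)] Let $l\in\hat L(F)$ and $u\in\hat U(F)$. If $l\star D(M)$ has the
same scalar holonomy as $D(M)$ on each packet of cycles, then $lu\star D(M)$
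is an $F$-point of $\ov{\Orb_M}$.
\item[c)] If $u\in\hat G(k)$ is upper unitriangular for an adapted order of a
labelled diagram $D$, then $D$ lies in the closure of $G\star(u\star D)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\hat U=\hat U_0(\hat U\cap\hat L_0)$. By Lemma \ref{absorb} we may
assume in b) that $u\in\hat U\cap\hat L_0$. Then $lu\star D(M)$ is isomorphic
over $F$ to the sum of the string summands of $M$ and of one module
$M(b,\phi_b)$ for each band $b$. Here $\phi_b$ is block upper triangular, and
its diagonal blocks are the scalar holonomies of the packets. All tuples of
such matrices occur, already for $l=1$.

Consider such a matrix over $k$, and let $n_1\ge n_2\ge\cdots$ be the sizes of
its diagonal blocks with scalar $\lambda$. Then
\[
\dim\ker(\phi_b-\lambda)^j\ge n_1+\cdots+n_j .
\]
Equality holds for all $j$ and $\lambda$ if each diagonal block is linked to
the preceding one with the same scalar by an injective map, and all other
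blocks above the diagonal vanish. By the definition of the packets, equality
describes the Jordan blocks of $M$. This gives a). Closures of conjugacy
classes are given by these inequalities, so the whole affine space of tuples
$(\phi_b)$ is mapped into $\ov{\Orb_M}$. The same then holds for its
$F$-points, which gives b).

In c), the same reduction leads to triangular matrices $\phi_b$ with the
holonomies of $D$ on the diagonal. A triangular matrix degenerates to its
diagonal.
\end{proof}

\begin{lem}\label{unique}
If two labelled diagrams $D,D'$ satisfy $D'=u\star D$, where $u$ is upper
unitriangular for some total order on the ports, then $D=D'$.
\end{lem}

\begin{proof}
Both matrices have at most one non-zero entry in each row and column. The
positions of these entries are determined by the ranks of the lower left
submatrices, which are the same for $D$ and $D'$. At such a position $(p,q)$
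we have $D_{pq}=(uD)_{pq}=(D'u)_{pq}=D'_{pq}$.
\end{proof}

\section{Switches}\label{switches}

Let $R=k[[z]]$ and $K=k((z))$, with valuation $\val$. We regard a labelled
weighted diagram as a point of $\mathcal X(K)$, an edge of label $c$ and
weight $m$ giving the entry $cz^m$. For a height function $h$ and a matrix $C$
over $K$ we set
\[
\nu_h(C)=\min_{p,q}\bigl(\val C_{pq}+h(p)-h(q)\bigr),\qquad
\I_h=\{g\in\hat G(K):\nu_h(g-1)>0\}.
\]
Since $\nu_h(CC')\ge\nu_h(C)+\nu_h(C')$, the set $\I_h$ is a group, and it is
normalized by every $g\in\hat G(K)$ with $\nu_h(g^{\pm1})\ge0$. Let
$\mathcal J\subseteq\GL_n(R)$ be the group of matrices that are upper
unitriangular modulo $z$. The diagonal block of $\I_h$ at a bundle that is
tight for $h$ is $\mathcal J$.

Let $p\ne q$ be ports of the same type with $m=h(q)-h(p)\in\Z$. For
$c\in k^*$ we put
\begin{equation}\label{xy}
x=1+cz^mE_{pq},\qquad y=1-c^{-1}z^{-m}E_{qp},\qquad \omega=yxy.
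\end{equation}
These three matrices normalize $\I_h$. In the rows and columns $p,q$ the
matrix $\omega$ is
\[
\begin{pmatrix}0&cz^m\\-c^{-1}z^{-m}&0\end{pmatrix}.
\]
Hence the weighted diagram underlying $\omega\star D$ is obtained from $D$ by
the switch at $p,q$.

\begin{lem}\label{local}
Let $D$ be a labelled weighted diagram. If $p\lhd q$, or if $p$ and $q$ are
both free, then $x^{\pm1}\star D\in\I_h\star D$. If $q\lhd p$, then
$y^{\pm1}\star D\in\I_h\star D$.
\end{lem}

\begin{proof}
It suffices to treat $x$, as the other statements follow on changing $c$ and
exchanging $p$ with $q$. If $p$ is not a tail and $q$ is not a head, then $x$
commutes with $D$. Otherwise both are tails or both are heads. Let $p',q'$ be
the other ends of their edges, $a,b$ the entries of these edges, and
$\ell_p,\ell_q$ their lengths. Put
\[
x'=1+cz^mab^{-1}E_{p'q'}\ \text{ for tails},\qquad
x'=1+cz^ma^{-1}bE_{p'q'}\ \text{ for heads}.
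\]
Then $x'x$ commutes with $D$. The number $\nu_h(x'-1)$ equals $\ell_p-\ell_q$
for tails and $\ell_q-\ell_p$ for heads. It is positive because $p\lhd q$.
\end{proof}

Given a run from $M$ to $N$ and scalars $c_1,\ldots,c_r\in k^*$, let
$\omega_i$ be the matrix \eqref{xy} for $h_i,p_i,q_i,c_i$. Starting from the
labels of $D(M)$, the rule $D_i=\omega_i\star D_{i-1}$ defines labels on all
$D_i$, and hence on $D_\infty$.

\begin{lem}\label{labels}
The run is balanced if and only if the $c_i$ can be chosen so that each cycle
of $D_\infty$ has the same holonomy as the corresponding cycle of $D(N)$.
\end{lem}

\begin{proof}
Let $\tau_i(c)$ be the diagonal matrix with $c$ at $p_i$, $c^{-1}$ at $q_i$
and $1$ elsewhere. Changing $c_i$ from $1$ to $c$ multiplies $\omega_i$ on the
left by $\tau_i(c)$. Moving this factor past $\omega_{i+1},\ldots,\omega_r$
changes the cocharacter $\tau_i$ by an integer combination of the $\tau_j$
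with $j>i$. The labellings of $D_\infty$ that occur therefore form one orbit
of the torus $S$ generated by the $\tau_i$.

Two labellings have the same holonomies if and only if they are conjugate
under the diagonal torus $T$ of $G$. An orbit of $TS$ is a coset of a subtorus
in the torus of all labellings. It is thus determined by the values of the
$TS$-invariant characters.

A character of the torus of labellings has the form
\[
\chi_f=\prod_{\text{edges }e}(\text{label of }e)^{f(\text{head of }e)},
\]
where $f$ is an integer function on the ports that is opposite on the ends of
each edge of $D_\infty$ and vanishes on its free ports. A diagonal matrix $g$
multiplies $\chi_f$ by $\prod_pg_{pp}^{f(p)}$. So $\chi_f$ is invariant if and
only if $f(v^+)=-f(v^-)$ for all $v$ and $f(p_i)=f(q_i)$ for all $i$. Such an
$f$ is opposite on the ends of each edge of $D_r$, since it vanishes on the
ends of the deleted edges. Being unchanged by the switches, it is opposite on
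the ends of each edge of every $D_i$. It follows that the invariant characters
are generated by the $\chi_f$ for which $f$ is an orientation of a closed
sheet, extended by zero.

For such an $f$, the value of $\chi_f$ on $D_i$ is the product of the
holonomies of the cycles of $D_i$ in the sheet. A switch in the sheet
multiplies it by
\[
c_i^{f(q_i)}(-c_i^{-1})^{f(p_i)}=-1.
\]
The switch also changes the number of cycles by one, because it composes the
permutation ``pass to the next node'' with a transposition. Hence the product
of the negatives of the holonomies is the same for $D_0$ and $D_\infty$.
Therefore $\chi_f$ has the same value on $D_\infty$ and on $D(N)$ if and only
if \eqref{balance} holds.
\end{proof}

Finally we describe reduction modulo $z$. Suppose that $\lfloor h\rfloor$
agrees on the two ports of each node, and that the fractional parts of $h$ are
distinct on ports of the same type. Put
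\[
a_h=\diag(z^{\lfloor h(p)\rfloor})\in G(K).
\]
Let $\hat U_h\subseteq\hat G(k)$ be the upper unitriangular group for the
order by decreasing fractional part. Then
\begin{equation}\label{reduce}
a_h\I_ha_h^{-1}=\{g\in\hat G(R):\ (g\bmod z)\in\hat U_h\}.
\end{equation}
The weights of $a_h\star D$ are the excesses of the edges of $D$.

\section{Proof of Propositions \ref{suff} and \ref{nec}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{suff}]
Choose scalars $c_i$ as in Lemma \ref{labels}, so that $D_\infty$ defines the
module $N^\circ$. Let $\mathcal U$ be the group of elements of $\I_{h_0}$ that
are upper unitriangular for $\prec$. By Gaussian elimination, each element of
$\I_{h_i}$ is a product $g^-g^+$ of elements of $\I_{h_i}$, with $g^-$ lower
triangular and $g^+$ upper unitriangular for $\prec$. By (R1) we have
$g^-\in\I_{h_{i+1}}$ and $g^+\in\I_{h_0}$. Thus
\begin{equation}\label{monotone}
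\I_{h_i}\mathcal U\subseteq\I_{h_{i+1}}\mathcal U .
\end{equation}

We claim that $D_i\in\I_{h_{i+1}}\mathcal U\star D_0$. This is clear for
$i=0$. For $i>0$ write $\omega_i=yxy$ as in \eqref{xy}. The strict
inequalities in (R2) give $p_i\prec q_i$, $x\in\mathcal U$ and
$y\in\I_{h_{i+1}}$. By Lemma \ref{local}, induction and \eqref{monotone},
\[
D_i\in yx\,\I_{h_i}\star D_{i-1}
\subseteq yx\,\I_{h_i}\mathcal U\star D_0
=y\,\I_{h_i}\mathcal U\star D_0
\subseteq\I_{h_{i+1}}\mathcal U\star D_0 .
\]

Put $h=h_{r+1}$. We have found $g\in\mathcal U$ with
$g\star D_0\in\I_h\star D_r$. By (R1), $g=lu$ with $l\in\hat L(K)$ and
$u\in\hat U(K)$. By (R3) all blocks of $l$ lie in $\mathcal J$.

In each packet of cycles choose a bundle that is tight for $h$. Compute the
holonomy of $l\star D_0$ on the packet along a circuit that ends by arriving
at this bundle. The result is $\lambda j$, where $\lambda$ is the holonomy in
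$D_0$ and $j\in\mathcal J$. In this product the block of $l$ at the chosen
bundle occurs exactly once, as the leftmost factor. Let $l'\in\hat L(K)$ have
the blocks $j^{-1}$ at the chosen bundles and identity blocks elsewhere. Then
$l'\in\I_h$, and $l'l\star D_0$ has the same scalar holonomies as $D_0$.

By Lemma \ref{closure} b), $X=l'g\star D_0$ is a $K$-point of $\ov{\Orb_M}$,
and so is $a_h\star X$. Since $X\in\I_h\star D_r$, it follows from (R4) and
\eqref{reduce} that $a_h\star X$ has entries in $R$ and that its reduction
lies in $\hat U_h\star D_\infty$. This reduction is a point of $\ov{\Orb_M}$.
By (R4) and Lemma \ref{closure} c), it degenerates to $N^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Write $D_0=D(M)$. We call a pair $(X,h)$, consisting of a point of
$\mathcal X(K)$ and a height function, \emph{good} if the following holds:
\begin{itemize}
\item $\lfloor h\rfloor$ agrees on the two ports of each node, and the
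fractional parts of $h$ are non-zero and distinct on ports of the same type;
\item $a_h\star X$ has entries in $R$, and its reduction lies in
$\hat U_h\star D'$ for a labelled diagram $D'$ that is isomorphic to $D(N)$,
with the same holonomies;
\item the order by decreasing fractional part is adapted to $D'$.
\end{itemize}
A good pair stays good if we act on $X$ by $\I_h$, by \eqref{reduce}, or if we
perturb $h$ slightly. Next, let $\gamma\in G(K)$ be a monomial matrix, with
entry $c_pz^{m_p}$ at $(\pi(p),p)$ for a permutation $\pi$ and $c_p\in k^*$.
Put $h^\gamma(p)=h(\pi(p))+m_p$. Then $a_h\gamma a_{h^\gamma}^{-1}$ is a
monomial matrix in $G(k)$. Hence
\begin{equation}\label{transport}
(\gamma\star X,h)\text{ is good}\ \Longrightarrow\ (X,h^\gamma)
\text{ is good}.
\end{equation}
The proof has four steps.

\medskip
\textit{Step 1. There is a good pair $(lu\star D_0,h)$ such that
$u\in\hat U(K)$, all blocks of $l\in\hat L(K)$ lie in $\mathcal J$, and each
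packet contains a bundle that is tight for $h$.}

Choose $u\in\hat U(k)$ with $u\star D_0\cong M$ by Lemma \ref{closure} a), and
a copy $D'$ of $D(N)$ on the nodes of $D_0$. If a point lies in the closure of
an orbit $G\star Y$, then there is $g\in G(K)$ such that $g\star Y$ has
entries in $R$ and reduces to that point \cite{GO}. So we obtain a good pair
$(gu\star D_0,h)$, where $h$ has values in $(0,1)$, agrees on the two ports of
each node and decreases along an adapted order of $D'$.

The group $P=G\cap\hat P$ is a parabolic subgroup of $G$, with Levi subgroup
$L=G\cap\hat L$. By the Iwasawa decomposition $G(K)=G(R)P(K)$ and the Bruhat
decomposition of $G(k)$, we have $g\in\I_h\gamma P(K)$ for a permutation
matrix $\gamma\in G(k)$. Multiplying $\gamma$ on the right by a permutation
matrix in $L$, we arrange that all bundles are tight for $h^\gamma$. By
\eqref{transport} we obtain, after a change of notation, a good pair
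$(lu\star D_0,h)$ with $l\in L(K)$, $u\in\hat U(K)$ and all bundles tight
for $h$.

Choose a base bundle in each packet. Let $l_0\in L(K)$ act on every bundle of
a packet by the block of $l$ at the base bundle. Then $l_0$ fixes $D_0$ and
normalizes $\hat U(K)$. Replacing $l,u$ by $ll_0^{-1},l_0ul_0^{-1}$, we may
assume that $l$ is the identity on the base bundles.

By the Iwahori--Bruhat decomposition \cite{IM}, each element of $\GL_n(K)$
lies in $\mathcal J\gamma\mathcal J$ for a monomial matrix $\gamma$ with
entries of the form $cz^m$. We apply this to the remaining blocks of $L$. It
gives $l=l_1\gamma l_2$ in $L(K)$, where the blocks of $l_1,l_2$ lie in
$\mathcal J$, and $\gamma$ is monomial and is the identity on the base
bundles. As $l_1\in\I_h$, the pair $(l_2u\star D_0,h^\gamma)$ is good. The
base bundles are tight for $h^\gamma$.

\medskip
\textit{Step 2. A path of height functions.}

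Put $X=lu\star D_0$, with $l,u,h$ as in Step 1. Let $\theta$ be a height
function for which all bundles are tight. Let $\kappa$ be a function that is
constant on bundles and satisfies $\kappa(p)<\kappa(q)$ whenever $p<q$ lie in
different bundles. Set $h'=\theta-C\kappa$ and $\rho=h-h'$. For a large
constant $C$ the following holds:
\begin{itemize}
\item all bundles are tight for $h'$;
\item $l$ and $u$ lie in $\I_{h'}$, so that $X\in\I_{h'}\star D_0$;
\item $\rho(p)<\rho(q)$ whenever $p<q$ lie in different bundles.
\end{itemize}
These conditions and those of Step 1 are open in $(h',h)$. We may therefore
assume that $1$ and the $4d$ values of $h'$ and $\rho$ are linearly
independent over $\Q$.

Let $\prec$ be the order by increasing $\rho$, and let
$\rho_1<\cdots<\rho_{2d}$ be the values of $\rho$. Consider the polygonal path
through the points
\[
h^{(j)}=h'+\min(\rho,\rho_j)\qquad(1\le j\le2d).
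\]
It leads from $h'+\rho_1$, which has the three properties above, to $h$. On
the $j$-th segment the ports with $\rho>\rho_j$ rise with unit speed, and the
others rest. So the path is monotone in the sense of (R1).

A \emph{wall} is a hyperplane on which the heights of two distinct ports of
the same type differ by a given integer. The values of $h^{(j)}$ together with
$1$ are linearly independent over $\Q$. Hence the path meets walls only at
finitely many points, all interior to its segments. At such a point $\eta$, a
rising port $q$ and a resting port $p$ satisfy $\eta(q)-\eta(p)=m\in\Z$. If
$\varphi$ is a rational linear form and $e$ is the velocity vector, then
\[
\varphi(\eta)=\varphi(h^{(j)})+\varphi(e)\bigl(m+h^{(j)}(p)-h^{(j)}(q)\bigr).
\]
This is rational only if $\varphi$ is a multiple of the difference of the
coordinates $q$ and $p$. Thus $\eta$ lies on only one wall. Moreover, in any
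weighted diagram, distinct edges have distinct lengths at $\eta$.

\medskip
\textit{Step 3. The switches.}

Moving along the path, we maintain a labelled weighted diagram $D$ such that
$X\in\I_\eta\star D$ at each point $\eta$ off the walls. We begin with $D_0$.
Between walls the group $\I_\eta$ does not change, and we keep $D$.

Let $\eta$ lie on a wall, with $p,q,m$ as above. Let $\eta_-$ and $\eta_+$ be
points just before and just after it. From the definition of these groups,
\[
\I_{\eta_-}=\I_\eta\,\{1+cz^mE_{pq}:c\in k\},\qquad
\I_{\eta_+}=\I_\eta\,\{1+cz^{-m}E_{qp}:c\in k\}.
\]
So $X\in\I_\eta x\star D$ for some $x=1+cz^mE_{pq}$. If $c=0$, if $p\lhd q$,
or if $p$ and $q$ are free, then Lemma \ref{local} gives
$X\in\I_\eta\star D\subseteq\I_{\eta_+}\star D$, and we keep $D$. Otherwise
$c\ne0$ and $q\lhd p$, since the lengths at $\eta$ are distinct. With the
notation \eqref{xy} we have $x=y^{-1}\omega y^{-1}$, and Lemma \ref{local}
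gives
\[
X\in\I_\eta\,y^{-1}\omega\,\I_\eta\star D\subseteq\I_{\eta_+}\,\omega\star D.
\]
In this case we replace $D$ by $\omega\star D$.

Let $h_0$ and $h_{r+1}=h$ be the ends of the path, and $h_1,\ldots,h_r$ the
points at which a switch was made. Conditions (R1), (R2) and (R3) hold by
construction. As $X\in\I_h\star D_r$, the pair $(D_r,h)$ is good. So no edge
of $D_r$ has negative excess, and $D_\infty\in\hat U_h\star D'$ for a diagram
$D'$ as in the definition of a good pair. By Lemma \ref{unique} we have
$D_\infty=D'$, labels included. This proves (R4), and the run is balanced by
Lemma \ref{labels}.

\medskip
\textit{Step 4. The number of switches.}

On one segment of the path consider the function
\[
\Phi=\sum_{\{e,e'\}}\min(\text{length of }e,\ \text{length of }e'),
\]
where the sum is over unordered pairs of edges of $D$, and $e=e'$ is allowed.
It is continuous and piecewise linear, and it is concave between switches.
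There are at most $d$ edges, and each length has slope $-1$, $0$ or $1$. So
the slope of $\Phi$ is an integer of absolute value at most $d(d+1)/2$.

Near a switch the lengths are distinct. There $\Phi$ is a combination of them
with positive integer coefficients, and shorter edges have strictly larger
coefficients. Recall that $q$ rises, $p$ rests and $q\lhd p$. If $p$ and $q$
have different states, the switch moves a head from $q$ to $p$, or a tail from
$p$ to $q$, or both. Each of these lowers a slope by one. If $p$ and $q$ have
the same state, the slope of the shorter edge drops by one and that of the
longer edge grows by one. In all cases the slope of $\Phi$ drops. Hence there
are at most $d(d+1)$ switches on each segment, and
\[
r\le(2d-1)d(d+1)\le3d^3.\qedhere
\]
\end{proof}

\section{Homogeneous tubes}\label{tubes}

Until the proof of the theorem, $\A$ is an arbitrary finite dimensional
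algebra. Our first lemma is close in spirit to the results of \cite{Zwara2} on
degenerations to decomposable modules. We also need the equalities at its end.

\begin{lem}\label{split}
Let $M\dg U\oplus W$. Assume that $M$ does not degenerate to the middle term
of any non-split extension of $U$ by $W$ or of $W$ by $U$. Then
$M\cong M_1\oplus M_2$, where $M_1\dg U$, $M_2\dg W$,
\[
[M_1,M_2]=[U,W]\quad\text{and}\quad[M_2,M_1]=[W,U].
\]
\end{lem}

\begin{proof}
Write $N=U\oplus W$ in block form, with blocks of sizes $d_1,d_2$. Decompose
$\mathcal R=\Hom_k(\A,M_d(k))$ into its block diagonal, upper and lower parts
$\mathcal R_0,\mathcal R_+,\mathcal R_-$. In $\mathcal R_\pm$ choose a
complement $C_\pm$ to the space of coboundaries
$a\mapsto\xi N(a)-N(a)\xi$ that it contains. The subspace
$S=\mathcal R_0\oplus C_+\oplus C_-$ has codimension $2d_1d_2-[U,W]-[W,U]$.

The action map $\GL_d(k)\times S\to\mathcal R$ has surjective differential at
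$(1,N)$. So it is smooth near this point, and its base change
$\GL_d(k)\times(S\cap\ov{\Orb_M})\to\ov{\Orb_M}$ is open there. Hence some
irreducible component $Y$ of $S\cap\ov{\Orb_M}$ contains $N$ and meets
$\Orb_M$. By the principal ideal theorem,
\begin{equation}\label{krull}
\dim Y\ge\dim\Orb_M-2d_1d_2+[U,W]+[W,U].
\end{equation}

The group $k^*$, scaling $U$, acts on $Y$. It has weights $0,1,-1$ on
$\mathcal R_0,C_+,C_-$, so the morphism
\[
Y\longrightarrow\mathcal R_0\times(C_+\otimes C_-),\qquad
(X,c_+,c_-)\longmapsto(X,c_+\otimes c_-)
\]
is invariant. Any point other than $N$ in the fibre through $N$ would be the
middle term of a non-split extension. So this fibre is $\{N\}$, and the
general fibre is finite. A general point of $Y$ is therefore fixed by $k^*$,
and $Y\subseteq\mathcal R_0$.

Up to isomorphism $M$ has only finitely many decompositions into two summands.
For one of them, $M\cong M_1\oplus M_2$, we thus have
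$Y\subseteq\ov{\Orb_{M_1}}\times\ov{\Orb_{M_2}}$. This gives $M_1\dg U$ and
$M_2\dg W$. Since
\[
\dim\Orb_M=\dim\Orb_{M_1}+\dim\Orb_{M_2}+2d_1d_2-[M_1,M_2]-[M_2,M_1],
\]
inequality \eqref{krull} yields $[U,W]+[W,U]\le[M_1,M_2]+[M_2,M_1]$. By
semicontinuity each term on the right is at most the corresponding term on the
left, so both are equalities.
\end{proof}

Fix a homogeneous tube $B_1,B_2,\ldots$, put $B_0=0$, and recall the almost
split sequences $0\to B_j\to B_{j-1}\oplus B_{j+1}\to B_j\to0$. If $X$ is
indecomposable and $X\to X'$ is minimal left almost split with cokernel $X''$,
then the multiplicity of $X$ as a summand of a module $Y$ is
\begin{equation}\label{mult}
[X,Y]-[X',Y]+[X'',Y].
\end{equation}
By this formula and its dual, the multiplicity of $B_j$ in $Y$ is
\begin{equation}\label{second}
2[B_j,Y]-[B_{j-1},Y]-[B_{j+1},Y]=2[Y,B_j]-[Y,B_{j-1}]-[Y,B_{j+1}].
\end{equation}

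\begin{lem}\label{internal}
Let $U=B_i$, and let $W$ have a summand $V=B_j$ with $j\ge i$. Let $E$ be the
middle term of a non-split extension of $U$ by $W$ or of $W$ by $U$. Then
there is a module $E'\not\cong U\oplus W$ with $E\dg E'\dg U\oplus W$ that has
the same summands outside the tube as $W$, with the same multiplicities.
\end{lem}

\begin{proof}
Let $X$ be indecomposable and outside the tube. We first show that each map
$B_n\to X$ is a sum of maps factoring through $B_{n+1}$. The map factors
through $B_{n-1}\oplus B_{n+1}$. By induction on $n$, the part that factors
through $B_{n-1}$ lies in $\Hom_\A(B_n,X)\rad\End_\A(B_n)$. Nakayama's lemma
gives the claim. It follows that each map $U\to X$ is a sum of maps factoring
through $V$.

By duality we may assume that $E$ belongs to a class
$0\ne\xi\in\Ext^1_\A(W,U)$. We write $\xi f$ for the pull-back along $f$. If
$\xi f=0$ for all $f:V\to W$, put $\zeta=\xi$. Otherwise choose $f$ with
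$\xi f\ne0$ and $\xi f\rad\End_\A(V)=0$, and let $\zeta$ be the pull-back of
$\xi f$ along the projection $W\to V$. In both cases $\zeta$ is a non-zero
element of $\xi\End_\A(W)$, and it vanishes on pulling back along any map
$V\to W$ that factors through an indecomposable outside the tube.

Let $E'$ be the middle term of $\zeta$. As $\Aut_\A(W)$ is dense in
$\End_\A(W)$, we have $E\dg E'$. As $\zeta\ne0$, the degeneration
$E'\dg U\oplus W$ is proper.

Let $g:X\to W$, with $X$ as above, and suppose that $\zeta g\ne0$. The almost
split sequence starting in $U$, which also ends in $U$, is a pull-back of
every non-split sequence starting in $U$. So $\zeta gg'\ne0$ for some
$g':U\to X$. But $g'$ is a sum of maps factoring through $V$, which
contradicts the choice of $\zeta$. Hence $\zeta g=0$ for all $g$, and
$[X,E']=[X,U\oplus W]$. The assertion about multiplicities follows from
\eqref{mult}, because $X'$ and $X''$ have no summands in the tube.
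\end{proof}

\begin{proof}[Proof of Proposition \ref{tube}]
The inequalities are clearly necessary, so assume that they hold. We may take
$\pi=(\pi_1\ge\pi_2\ge\cdots)$ such that the orbit of $N=N_0\oplus B_\pi$ has
maximal dimension among all partitions of $n$ with $M\dg N$. Put
\[
\delta(j)=[B_j,N]-[B_j,M]\ge0.
\]
We claim that $\delta(j)=0$ for $j\le\pi_2$.

Let $\pi_i$ be a part with $i\ge2$. Put $U=B_{\pi_i}$ and $V=B_{\pi_1}$, and
write $N=U\oplus W$, so that $V$ is a summand of $W$. By Lemma \ref{internal}
and the choice of $\pi$, the hypothesis of Lemma \ref{split} is satisfied. Let
$M\cong M_1\oplus M_2$ be the resulting decomposition. The outer terms of
\[
[M_1,M_2]\le[U,M_2]\le[U,W],\qquad [M_2,M_1]\le[W,M_1]\le[W,U]
\]
agree. Thus $[U,M_2]=[U,W]$ and $[V,M_1]=[V,U]$. For reasons of dimension,
neither $U$ nor $M_1$ has a summand $B_j$ with $j>\pi_i$. By \eqref{second},
the non-negative function $j\mapsto[B_j,U]-[B_j,M_1]$ is affine for
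$j\ge\pi_i$, and hence weakly increasing there. It vanishes at $\pi_1$, so it
vanishes at $\pi_i$. This shows that $\delta(\pi_i)=0$.

By \eqref{second}, $\delta$ is convex on any interval that has no part of
$\pi$ in its interior. It is non-negative and vanishes at $0$ and at all
$\pi_i$ with $i\ge2$. The claim follows.

Formula \eqref{second} also shows that $[B_j,B_i]-\min(i,j)$ is a constant
multiple of $ij$. Put $s_\pi(j)=\sum_i\min(j,\pi_i)$. The hypothesis and the
claim now give $s_\sigma(j)\ge s_\pi(j)$ for $j\le\pi_2$. For $j>\pi_2$ we
have
\[
s_\pi(j)=\min(s_\pi(j-1)+1,n),\qquad s_\sigma(j)\ge\min(s_\sigma(j-1)+1,n).
\]
So $s_\sigma(j)\ge s_\pi(j)$ for all $j$, which means that $\pi$ dominates
$\sigma$.

Pasting the exact squares given by the almost split sequences for
$B_i,\ldots,B_j$ yields exact sequences
\[
0\to B_i\to B_{i-1}\oplus B_{j+1}\to B_j\to0\qquad(1\le i\le j).
\]
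The corresponding degenerations generate the dominance order. Hence
$B_\pi\dg B_\sigma$, and $M\dg N_0\oplus B_\sigma$.
\end{proof}

\begin{proof}[Proof of the Theorem]
If $M\dg N$, then $M\dg N^\circ$. So a) holds by Proposition \ref{nec}, and b)
holds by semicontinuity.

Conversely, a) gives $M\dg N^\circ$ by Proposition \ref{suff}. Using b) and
Proposition \ref{tube}, we restore the Jordan blocks of $N$ one tube at a
time. This is possible because, by \eqref{second}, changing the partition in
one tube does not change the dimension of the Hom space from a module in
another tube.
\end{proof}

\section{Complexity}\label{complexity}

Let $\Lambda$ be the gentle algebra with arrows $\alpha_1,\alpha_2:1\to2$ and
$\beta_1,\beta_2:2\to3$ and relations $\beta_1\alpha_1=\beta_2\alpha_2=0$. For
invertible $n\times n$ matrices $\chi,\psi,\phi$ consider the following band
modules:
\begin{itemize}
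\item $C(\chi)$, of dimension vector $(n,n,0)$, with $\alpha_1=\chi$ and
$\alpha_2=1$;
\item $B(\psi)$, of dimension vector $(0,n,n)$, with $\beta_1=1$ and
$\beta_2=\psi$;
\item $H(\phi)$, of dimension vector $(n,2n,n)$, with $\beta_1\alpha_2=1$ and
$\beta_2\alpha_1=\phi$.
\end{itemize}

Here is a run from $H(\phi)$ to $B(\psi)\oplus C(\chi)$ for $n=1$. Let
$\alpha_1,\beta_1$ use the sign $+$ at both ends, and $\alpha_2,\beta_2$ the
sign $-$. The diagram of $H(\phi)$ has nodes $a,v,w,b$ over $1,2,2,3$ and
edges
\[
a^+\to v^+,\qquad a^-\to w^-,\qquad w^+\to b^+,\qquad v^-\to b^-.
\]
We have $v^\pm<w^\pm$. For $i=0,1,2$, let $h_i$ be $\frac34$ on the ports of
$a$ and $v$, and $\frac14+\frac i2$ on the ports of $w$ and $b$. Since
$w^-\lhd v^-$, we may switch these two ports at $h_1$. The result is the
diagram of $B(\psi)\oplus C(\chi)$, with all excesses zero. There is one
sheet, it is closed and orientable, and \eqref{balance} reads
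$-\phi=\psi\chi$.

For any $n$, the matrices
\[
\alpha_1=\binom\chi0,\qquad\alpha_2=\binom11,\qquad
\beta_1=(0\ \ 1),\qquad\beta_2=(-\psi\ \ \psi)
\]
define a copy of $H(-\psi\chi)$ with submodule $B(\psi)$ and quotient
$C(\chi)$. Hence
\begin{equation}\label{product}
H(-\psi\chi)\dg B(\psi)\oplus C(\chi).
\end{equation}
Consider the open set of modules of dimension vector $(n,2n,n)$ on which both
pairs $(\alpha_i,\beta_i)$ form short exact sequences. On it,
\[
\Delta=\det(\alpha_1,\sigma_1)/\det(\alpha_2,\sigma_2)
\]
is an invariant regular function, where $\sigma_i$ is any right inverse of
$\beta_i$. Its value is $\det(-\phi)$ on $H(\phi)$ and $\det\psi\det\chi$ on
$B(\psi)\oplus C(\chi)$.

\begin{proof}[Proof of Corollary \ref{np}]
Condition b) of the theorem can be tested in polynomial time by linear
algebra. For a), fix the order $\prec$, the pairs $(p_i,q_i)$ with
$r\le3d^3$, the bundles in (R3), the edges of $D_\infty$, its adapted order
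and its isomorphism with $D(N)$. These data have polynomial size. They
determine the sheets, and the equations \eqref{balance} can be tested in
polynomial time.

Given these data, (R1)--(R4) form a system of linear equations and
inequalities of polynomial size. Its real unknowns are the $h_i(p)$. Its
integer unknowns are the weights, the differences $h_i(q_i)-h_i(p_i)$ and the
numbers $\lfloor h_{r+1}(p)\rfloor$. Introduce a common slack
$0\le\varepsilon\le1$ in the strict inequalities and maximize it. A rational
mixed integer linear program with finite optimum has an optimal solution of
polynomial size \cite[Section 4.8]{CCZ}. So a balanced run, if there is one,
can be chosen of polynomial size, and the problem is in NP.

For hardness over $\Lambda$ we use the NP-complete problem of exact cover by
$3$-sets \cite{GJ}. An instance consists of $m\ge n\ge1$ distinct subsets of
size three of a set with $3n$ elements. We take this set to be the first $3n$
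primes. Let $\mu_1,\ldots,\mu_m$ be the products of the subsets, and $\Pi$ the
product of all $3n$ primes. The question is whether
$\prod_{j\in J}\mu_j=\Pi$ for some set $J$ of $n$ indices.

Let $P$ be the string module that has the polynomials in $x$ of degree less
than $m-n$ at vertex $2$ and those of degree at most $m-n$ at vertex $3$, with
$\beta_1=1$ and $\beta_2=x$. Let $S_3$ be the simple module at vertex $3$. Set
\[
M'=H(-\Pi)\oplus H(-1)^{n-1},\qquad M=M'\oplus P,
\]
\[
N=C(1)^n\oplus\bigoplus_{j=1}^mB(\mu_j)\oplus S_3 .
\]
We show that $M\dg N$ if and only if $J$ exists.

Suppose that $J$ exists. Let $\psi$ and $\chi^{-1}$ be the companion matrices
of $\prod_{j\in J}(x-\mu_j)$ and $(x-1)^n$. Then $\psi\chi-1$ has rank at most
one, and $\det(\psi\chi)=\Pi\ne1$. So $H(-\psi\chi)\cong M'$, and
\eqref{product} gives
\[
M'\dg C(1)^n\oplus\bigoplus_{j\in J}B(\mu_j).
\]
The polynomial $\prod_{j\notin J}(x-\mu_j)$ spans a submodule $S_3$ of $P$
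with quotient $\bigoplus_{j\notin J}B(\mu_j)$. Hence $M\dg N$.

Conversely, let $M\dg N$. As Grassmannians are complete, $N$ has a submodule
$N'$ with $M'\dg N'$. It has dimension vector $(n,2n,n)$, so it contains the
space of $N$ at vertex $1$, and hence $C(1)^n$. Thus $N'=C(1)^n\oplus N''$,
where $N''\subseteq\bigoplus_jB(\mu_j)\oplus S_3$ has dimension vector
$(0,n,n)$. The map $\beta_1$ is bijective on $N''$. Therefore the space of
$N''$ at vertex $2$ is stable under $\diag(\mu_1,\ldots,\mu_m)$, and
$N''=\bigoplus_{j\in J}B(\mu_j)$ for a set $J$ of $n$ indices. Finally,
\[
\Pi=\Delta(M')=\Delta(N')=\prod_{j\in J}\mu_j.\qedhere
\]
\end{proof}

\end{document}
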